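# Random Transverse Field Ising Model on the Cayley tree: a single ground-state transition, from a finite to an extensive ordered cluster

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of the quantum Ising model with uniformly distributed couplings and transverse fields on the Cayley tree is analysed without approximation, for every branching ratio $K\ge2$. Real-space renormalization predicts a phase where the ordered cluster contains $N_{SG}\propto N^\theta$ of the $N$ spins, with $0<\theta<1$. We prove that the exact ground state has no such phase. There is a single critical coupling $J_c$, strictly below the renormalization estimate, and it is the same for free and pinned boundaries. For $J<J_c$ the averaged cluster size is at most $C/(J_c-J)$. At $J_c$ the magnetization vanishes and $N_{SG}=o(\ln N)$. For every $J>J_c$ the order is extensive, and the renormalized transverse field of the center is exponentially small in $N$.

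## I. INTRODUCTION

In the field of random quantum spin models, the main analytical tool is Strong Disorder Renormalization [1] (see the review [2]). On the Cayley tree it generates loops, so that the random quantum Ising model has been studied there through approximations that preserve the geometry. The Cavity-Mean-Field approximation [3,4] maps the transition onto a directed polymer, and its critical behavior has been related to traveling waves [5]. The Boundary Strong Disorder procedure [6] yields two possible scenarios, in one of which an extensive cluster appears at the transition. Finally, the block renormalization of Monthus [7] constructs all the eigenstates. It predicts three phases: paramagnetic, sub-extensively ordered and extensively ordered.

An intermediate phase is a natural expectation on trees. Newman and Wu [8] established one for the classical Ising model on the product of a tree and a line. For the clean quantum model with $K=2$, recent tensor-network simulations [9] locate the transition of the free tree at a field close to $1.76$, to be compared with $2.23$ on the Bethe lattice. In the presence of disorder, the rigorous results known to us concern Euclidean lattices far from the transition, as in [10].

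In the present paper, we determine the phases of the exact ground state for the model of [7]. The absolute values produced by the rules of [7] do not depend on the eigenstate, so their predictions include this state. We show that the two transitions are replaced by a single one, where the exponent $\theta$ jumps from $0$ to $1$. The mechanism is a resonance: a correlation of size $g$ is raised to order one by transverse fields smaller than $g$, and each such field occurs with probability of order $g$. The idea of balancing rare resonances against the growth of the tree comes from the work of Aizenman and Warzel on Anderson localization [11].

The paper is organized as follows. Section II introduces the model and the observables, and Section III contains the correlation inequalities. The critical point is defined in Section IV through a decay rate $\rho$. The regions $\rho>1/K$ and $\rho\le 1/K$ are treated in Sections V and VI. The results are collected as a theorem in Section VII, and Section VIII contains our conclusions.

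## II. MODEL AND OBSERVABLES

### A. Model

The Cayley tree $\mathcal T_L$ has $L$ generations and $N$ sites. The center $0$ has $K+1$ children and every other interior site has $K\ge2$ children. We write $|v|$ for the generation of $v$, and $J_v$ for the coupling between $v$ and its parent. With $X=\sigma^x$, $Z=\sigma^z$ and $X_e=X_uX_v$ for an edge $e=uv$, the Hamiltonian is

$$H=-\sum_e J_eX_e-\sum_v h_vZ_v . \tag{1}$$

The $J_e$ are uniform on $[0,J]$, the $h_v$ are uniform on $[0,1]$, and all are independent.

This is the model of [7] in units where $h=1$. The random signs of [7] can be removed: conjugation by $X_v$ reverses $h_v$ only, and conjugation by the product of $Z$ over the subtree of $v$ reverses $J_v$ only. For the same reason, our results hold for the highest eigenstate as well.

The ground state is unique by the Perron–Frobenius theorem, and its expectation values are denoted by $\langle\cdot\rangle$. The symbols $\mathbb E$ and $\mathbb P$ refer to the disorder. The constants $c,C>0$ may depend on $K$ and $J$, but never on $L$. We use throughout the function

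$$f(x)=\frac{x}{\sqrt{1+x^2}} .$$

### B. Exact counterparts of the renormalized variables

The size of the ordered cluster is measured by the Edwards–Anderson sum

$$N_{SG}=\sum_{v\in\mathcal T_L}G_L(0,v)^2,\qquad G_L(u,v)=\langle X_uX_v\rangle . \tag{2}$$

To *pin* a site $u$ means to replace $X_u$ by $+1$ and to drop the term $h_uZ_u$. Let $m_v=\langle X_v\rangle$ when the center is pinned.

As in [7], one can treat $h_0$ and the couplings to the next generation as perturbations of the two degenerate ground states at $h_0=0$. The projection onto these two exact states gives

$$h_0^R=h_0\,\kappa,\qquad \kappa=\Big\langle\prod_{v\neq0}Z_v\Big\rangle_{0\ \rm pinned},\qquad J_w^R=J_w\,m_v , \tag{3}$$

where $w$ is a child of a site $v$ of generation $L$. In [7], the cluster size is read from $\ln(h_0/h_0^R)$. We will control this quantity as well as (2).

Finally, $m^+$ is the limit as $L\to\infty$ of $\langle X_0\rangle$ when the last generation is pinned. It is the spontaneous magnetization of the Bethe lattice.

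### C. Reminder on the renormalization predictions

For $J\le1$, the large deviation function $I$ of [7] satisfies

$$e^{-I(0)}=\Phi(J)\equiv\min_{0\le s<1}\mathbb E\,(J_v/h_v)^s=\min_{0\le s<1}\frac{J^s}{1-s^2}. \tag{4}$$

Let $J_{RG}<1$ be the solution of $K\Phi(J_{RG})=1$. The prediction of [7] is that the cluster is finite for $J<J_{RG}$, of size $\ln N$ at $J_{RG}$, and extensive only for $J>1$. In between, it reads

$$N_{SG}\propto N^\theta,\qquad \theta=1+\frac{\ln\Phi(J)}{\ln K},\qquad J_{RG}<J<1 . \tag{5}$$

## III. CORRELATION INEQUALITIES FOR THE GROUND STATE

### A. Doubling the system

An *$X$-monomial* is a product of operators $X_v$, and similarly for $Z$. Consider on any finite set of sites

$$H=-\sum_{A\ X\text{-monomial}}a_AA\;-\sum_{A\ Z\text{-monomial}}b_AA,\qquad a_A,b_A\ge0 . \tag{6}$$

Let $H'$ have the same $b_A$ and coefficients $|a'_A|\le a_A$. We assume that the ground states $\Omega$ and $\Omega'$ are unique, as they are in all our applications.

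Following [12,13], we take two copies of each site, with the basis

$$(X\otimes1)^i(1\otimes Z)^j\,\frac{|\!\uparrow\uparrow\rangle+|\!\downarrow\downarrow\rangle}{\sqrt2},\qquad i,j\in\{0,1\}.$$

The operators $X\otimes1$ and $1\otimes Z$ permute this basis, while $X\otimes X$ and $Z\otimes Z$ are diagonal with entries $\pm1$. Therefore $A^-\equiv A\otimes1-1\otimes A$ has nonnegative entries for an $X$-monomial, and nonpositive entries for a $Z$-monomial. The matrix $-(H\otimes1+1\otimes H')$ has nonnegative entries, so its top eigenvector $\Psi=\Omega\otimes\Omega'$ can be chosen nonnegative.

The following observation is used repeatedly. *In a matrix element of nonnegative matrices between nonnegative vectors, inserting the diagonal sign matrix $R\otimes R$ of a monomial $R$ cannot increase the absolute value.*

Let $A,R$ be $X$-monomials and put $\Delta(A)=\langle A\rangle-\langle A\rangle'$. Inserting $R\otimes R$ in $\langle\Psi|A^-|\Psi\rangle$ gives the inequality of Lebowitz [14],

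$$\Delta(A)\ge\big|\langle AR\rangle\langle R\rangle'-\langle R\rangle\langle AR\rangle'\big| . \tag{7}$$

In particular $\Delta(A)\ge0$. The quantity inside the absolute value equals $\langle R\rangle\Delta(AR)-\langle AR\rangle\Delta(R)$, so that

$$\langle R\rangle\,\Delta(AR)\le\Delta(A)+\Delta(R). \tag{8}$$

Now take $H'=H$. Write $\mathcal H=H-E$, where $E$ is the ground-state energy, and $\hat{\mathcal H}=\mathcal H\otimes1+1\otimes\mathcal H$. If a sum $V$ of $Z$-terms of $-H$ is multiplied by $\lambda$, first-order perturbation theory gives

$$\lambda\partial_\lambda\langle A\rangle=\int_0^\infty dt\,\langle\Psi|A^-e^{-t\hat{\mathcal H}}V^-|\Psi\rangle . \tag{9}$$

The integrand is nonpositive for an $X$-monomial $A$, and nonnegative for a $Z$-monomial.

Together with $\langle\Psi|A^-R^-|\Psi\rangle\ge0$, these facts give the Griffiths inequalities. For $X$-monomials, $\langle AR\rangle\ge\langle A\rangle\langle R\rangle\ge0$. Moreover $\langle A\rangle$ increases when couplings or longitudinal fields are raised, when transverse fields are lowered, and when sites are added or pinned. We use these monotonicities without further comment. By the Harris inequality [15], they also imply that such expectation values are positively correlated under $\mathbb E$.

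Two isolated spins have $\langle X_uX_v\rangle=f\big(J_e/(h_u+h_v)\big)$. Hence, when all fields are at most $1$,

$$\langle X_uX_v\rangle\ge\prod_{e\in[u,v]}f(J_e/2), \tag{10}$$

where $[u,v]$ is the path from $u$ to $v$.

### B. Effect of lowering the transverse fields

Let $R$ be an $X$-monomial, and let $V$ be the sum of all the terms of $-H$ that anticommute with $R$. We insert $R\otimes R$ to the right of $V^-$ in (9).

Since $VR$ is real and antisymmetric, $\langle VR\rangle=0$. The new integrand is therefore $2\langle R\rangle\langle Ae^{-t\mathcal H}VR\rangle$. Since $\mathcal HR\Omega=-2VR\Omega$, it is a total derivative in $t$. For any monomial $A$ of either type, we obtain

$$\big|\lambda\partial_\lambda\langle A\rangle\big|\ge\langle R\rangle\,\big|\langle AR\rangle-\langle A\rangle\langle R\rangle\big| . \tag{11}$$

This has four consequences.

(i) For $A=R$, it reads $-\lambda\partial_\lambda\langle R\rangle\ge\langle R\rangle(1-\langle R\rangle^2)$. Thus $\lambda f^{-1}(\langle R\rangle_\lambda)$ is nonincreasing in $\lambda$, and

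$$\langle R\rangle_\lambda\ge f\big(\langle R\rangle_1/\lambda\big)\qquad(\lambda\le1). \tag{12}$$

(ii) For $R=X_v$, the identity $\langle[H,X_vZ_v]\rangle=0$ reads

$$h_v\langle X_v\rangle=\Big\langle Z_v\sum_wJ_{vw}X_w\Big\rangle . \tag{13}$$

As $h_v\to\infty$, the right side tends to $\sum_wJ_{vw}\langle X_w\rangle_{\setminus v}$, where $\setminus v$ means that $v$ is deleted. The monotonicity in (i) then gives

$$\langle X_v\rangle\ge f\Big(\frac1{h_v}\sum_wJ_{vw}\langle X_w\rangle_{\setminus v}\Big). \tag{14}$$

The right side is the cavity expression of [3].

(iii) The class (6) is symmetric under $X\leftrightarrow Z$. Consider the subtree of $v$ with the parent of $v$ pinned. Let $P_v$ be the product of $Z$ over this subtree, and $\kappa_v=\langle P_v\rangle$. The only term of $-H$ that anticommutes with $P_v$ is $J_vX_v$.

The identity $\langle[H,X_vP_v]\rangle=0$ reads $J_v\kappa_v=h_v\langle X_v\prod_wP_w\rangle$, where $w$ runs over the children of $v$. As $J_v\to\infty$, the right side tends to $h_v\prod_w\kappa_w$. As in (ii), we conclude that

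$$\kappa_v^{-2}\le1+\frac{J_v^2}{h_v^2}\prod_w\kappa_w^{-2}. \tag{15}$$

A strong-disorder version of this recursion appears in [6]. The factor $\kappa$ of (3) is the product of $\kappa_v$ over the children of the center.

(iv) With the center pinned, take $R=X_v$ and $A=\prod_{u\ne0}Z_u$. They anticommute, so $\langle AR\rangle=0$ and

$$h_v\,\partial_{h_v}\ln\kappa\ge m_v^2 . \tag{16}$$

### C. Inequalities inherited from the classical model

Through the Trotter formula, each quantum spin becomes a ring of classical Ising spins with ferromagnetic couplings. Ground-state expectation values are limits of classical ones (see for instance [16]). We need three facts from this representation.

**Gluing.** Let two trees $\Lambda_1,\Lambda_2$ share a single site $u$, and let a site of $\Lambda_1$ be pinned. For $v\in\Lambda_2$, we claim that

$$\langle X_v\rangle_{\Lambda_1\cup\Lambda_2}\ge\langle X_u\rangle_{\Lambda_1}\,\langle X_v\rangle_{\Lambda_2,\ u\ \rm pinned}. \tag{17}$$

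This is an elementary relative of the Kozma–Nitzan inequality [17]. We prove it with the backbone expansion of [18].

Let $\Gamma$ be the classical graph, $S$ the ring of $u$, and $o$ a spin of the ring of $v$. In the high-temperature expansion of $\langle\sigma_o\rangle$, each edge has a weight $t_e\in[0,1]$, and the occupied edges join $o$ to the pinned spins. Starting from $o$, inspect at each step the uninspected incident edges in a fixed order, and follow the first occupied one. Stop on reaching $S$, at a spin $x$. If $\gamma$ is the path and $\hat\gamma$ is the set of inspected edges, resummation gives

$$\langle\sigma_o\rangle_\Gamma=\sum_\gamma\Big(\prod_{e\in\gamma}t_e\Big)\frac{\langle\sigma_x\rangle_{\Gamma\setminus\hat\gamma}}{\big\langle\prod_{e\in\hat\gamma}(1+t_e\sigma_e)\big\rangle_{\Gamma\setminus\hat\gamma}} ,$$

where $\sigma_e$ is the product of the two spins of $e$. The numerator is at least the magnetization of $x$ in the graph of $\Lambda_1$ alone, which is constant along $S$. The denominator increases when $S$ is pinned. With $S$ pinned, the same sum equals the pinned magnetization of $o$. This proves (17).

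**Lower bound on $\kappa$.** We have

$$\kappa\ge\prod_{v\ne0}(1-m_v). \tag{18}$$

Indeed, fix the ring of the center to $+$ on one half and to $-$ on the other half. The ratio of this partition function to the all-plus one converges to $\kappa^2$. In the wired random-cluster representation [19], the ratio is the probability that the two halves are not connected.

The two halves are disconnected whenever no spin in the two time slices where the sign changes is connected to the ring. By the FKG inequality, this has probability at least $\prod_v(1-m_v)^2$ in the limit.

**GHS inequality** [20]. For nonnegative longitudinal fields, the increase of a magnetization caused by raising one field is nonincreasing in all the fields.

### D. Replacing a weak bond by two ordinary bonds

Put $\eta=J/16$ and $\epsilon=\eta f(\eta/2)$. Consider an edge $xy$ with coupling at most $\epsilon$. *If this edge is replaced by a path $x\,z\,y$, with $h_z\le1$ and both couplings at least $2\eta$, no magnetization $\langle X_v\rangle$ decreases.*

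To see this, keep the three edges present. Apply (8) with $R=X_xX_z$ and $A=X_zX_y$, for an infinitesimal longitudinal field on $v$. By the symmetry of the second derivatives of the energy, and by (10), we get for $J_{xz}\ge\eta$

$$f(\eta/2)\,\partial_{J_{xy}}\langle X_v\rangle\le(\partial_{J_{xz}}+\partial_{J_{zy}})\langle X_v\rangle . \tag{19}$$

Thus $\langle X_v\rangle$ is nondecreasing along the line $J_{xz}=J_{zy}=t$, $J_{xy}=(2\eta-t)f(\eta/2)$, for $\eta\le t\le2\eta$. This proves the claim. Comparisons of this type go back to [21].

Two fresh random couplings both exceed $2\eta$ with probability $(7/8)^2>3/4$.

## IV. LARGE DEVIATION ANALYSIS

### A. Decay rate and definition of the critical point

Let $T_n(u)$ consist of a site $u\neq0$ and its descendants up to distance $n$. Let $a_n$ be the averaged magnetization of a leaf of $T_n(u)$ when $u$ is pinned. A pinned site decouples its branches, so $a_n$ is also $\mathbb E\,m_v$ for a leaf of $\mathcal T_n$.

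By (17) and independence, $a_{n+n'}\ge a_na_{n'}$. Hence

$$\rho(J)=\lim_{n\to\infty} a_n^{1/n}=\sup_n a_n^{1/n} \tag{20}$$

exists. Each $a_n$ is continuous and nondecreasing in $J$. The set where $\rho>1/K$ is therefore open, and we define $J_c$ by

$$\rho(J)>1/K\iff J>J_c . \tag{21}$$

We will see in Section VI A that $0<J_c<\infty$.

### B. Bounds that are uniform in the size

For all $L,u,v$, with $d=d(u,v)$ the distance,

$$\mathbb E\,G_L(u,v)\le\rho^{\,d}. \tag{22}$$

To prove it, place $k$ copies of the marked tree $(\mathcal T_L,u,v)$ consecutively along a ray from the center, allowing overlaps. They fit in $\mathcal T_{kd+r}$, with $r$ independent of $k$. The Griffiths and Harris inequalities give $a_{kd+r}\ge c^r(\mathbb E\,G_L(u,v))^k$, and we let $k\to\infty$.

Similarly, let $\Lambda$ be a finite subtree with the center pinned, and let $z\in\Lambda$ be a site one of whose children is missing from $\Lambda$. Then

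$$\mathbb E\langle X_z\rangle_\Lambda\le\rho^{|z|}. \tag{23}$$

Indeed, keep only the branch of $\Lambda$ that contains $z$. Attach a second copy at $z$ through the missing child, repeat until there are $k$ copies, and finish with a path of $r$ edges, where $r$ is the depth of $\Lambda$. The pieces are edge-disjoint, so (17) gives $a_{k|z|+r}\ge a_1^r(\mathbb E\langle X_z\rangle_\Lambda)^k$.

## V. EXTENSIVE ORDER FOR $\rho>1/K$

In this section $J>J_c$. We write $J_e=JU_e$ and fix $J'\in(J_c,J)$.

### A. Resonant blocks

We work at the coupling $J'$. Let $v$ be a leaf of $T_n(u)$, with $u$ pinned. By (14), $\langle X_v\rangle\ge1/2$ as soon as $h_v$ is smaller than $J_v$ times the magnetization of its parent in $T_{n-1}(u)$. Hence

$$\mathbb P\big(\langle X_v\rangle\ge\tfrac12\big)\ge c\,a_{n-1}.$$

Since $K\rho(J')>1$, we can fix $n$ and then $\zeta\in(0,1)$ such that the following event has probability at least $8K^{-n}$:

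$$\langle X_v\rangle\ge\tfrac12\quad\text{and}\quad U_e\ge\zeta\ \text{ for all } e\in[u,v]. \tag{24}$$

Now let $v$ be a descendant of $u$ at distance $\ell=kn+1$, and let $\Lambda(u,v)=T_{\ell-1}(u)\cup\{v\}$. With probability at least $(1-\zeta)(8K^{-n})^k$, the $k$ consecutive blocks along $[u,v]$ satisfy (24) and the last edge has $U_e\ge\zeta$. On this event, (17) and (10) show that, with $u$ pinned, every site of $[u,v]$ has magnetization at least

$$m_{\min}=2^{-k}f(J'\zeta/2)^n .$$

### B. From magnetization to domain-wall energy

Let $D(u,v)=E_{+-}-E_{++}$, where $E_{+\pm}$ is the ground-state energy of $\Lambda(u,v)$ with $X_u=1$ and $X_v=\pm1$. We bound it by the argument of Bricmont, Lebowitz and Pfister [22].

For every edge, $\partial_{J_e}D=\langle X_e\rangle_{++}-\langle X_e\rangle_{+-}\ge0$. Let $m_i$ and $m_i'$ be the magnetizations of the $i$-th site of the path in the two states. For the $i$-th edge, (7) gives

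$$\partial_{J_i}D\ge m_{i-1}m_i\Big(\frac{m'_{i-1}}{m_{i-1}}-\frac{m_i'}{m_i}\Big),$$

and this is an identity for the two end edges. The ratio $m_i'/m_i$ goes from $1$ to $-1$. On the event of Section V A, it follows that $\sum_i\partial_{J_i}D\ge2m_{\min}^2$ at all couplings above $J'$.

Integrating from $J'$ to $J$ yields $D\ge\omega\equiv c\,4^{-k}$ at the coupling $J$, where $c$ does not depend on $k$. Consequently

$$b\equiv K^\ell\;\mathbb P(D\ge\omega)\;\frac\omega8\ \ge\ c'\,2^k .$$

We fix $k$ so that $b\ge16$ and $\omega\le1$. From now on the coupling is $J$.

Restore the two fields $h_u,h_v$. The Hamiltonian of $\Lambda(u,v)$ is at least

$$E_{++}+D\,\frac{1-X_uX_v}{2}-h_u-h_v,$$

while its ground-state energy is at most $E_{++}$. Therefore

$$D(u,v)\ge\omega\ \text{ and }\ h_u,h_v\le\omega/8\quad\Longrightarrow\quad\langle X_uX_v\rangle\ge\tfrac12 . \tag{25}$$

### C. Branching process of slow spins

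Call *junctions* the sites of the generations $\ell,2\ell,\dots$, and call a junction *slow* if its field is at most $\omega/8$. Let $G^*\le G_L$ be the correlation obtained by raising the field of every slow junction to $\omega/8$.

The *offspring* of a slow junction $u$ are the slow junctions $v$ at distance $\ell$ below $u$ such that $D(u,v)\ge\omega$. The variables $D$ involve no junction field. Hence this is a Galton–Watson process with bounded offspring and mean $b\ge16$. Conditionally on the genealogy, the fields of its members are independent and uniform on $[0,\omega/8]$.

By the second-moment inequality, the $j$-th generation has at least $16^j/2$ members with probability bounded below uniformly in $j$. Using (25), we find $p>0$ such that, for every $j\geq1$, a given junction $w$ has with probability at least $p$ a descendant $u$ at distance $\ell j$ with

$$h_u\le16^{-j}\omega/8,\qquad G^*(w,u)\ge2^{-j}. \tag{26}$$

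An *anchor of order $j$* of a site $x$ is a junction $u$ such that

$$h_u\le16^{-j}\omega/8,\qquad G^*(x,u)\ge3^{-j}.$$

We claim that, for large $j$, a site $x$ with $L-|x|\ge2\ell j$ has an anchor of order $j$ with probability at least $1-Cj^{-2}$.

Consider the first junction generation at distance at least $\log_Kj$ below $x$. It contains between $j$ and $Cj$ descendants $w$ of $x$, and they are joined to $x$ by at most $Cj$ edges. With probability at least $1-Cj^{-2}$, all these edges have $U_e\ge j^{-3}$. Then (10) gives

$$G^*(x,w)\ge e^{-C\ln^2j}\ge(2/3)^j .$$

Independently, at least one $w$ satisfies (26), except with probability at most $(1-p)^j$. This proves the claim.

### D. Long-ranged order

Let $x,x'$ be at distance at most $2\ell$, with $U_e\ge j^{-2}$ on $[x,x']$. Suppose that they have anchors $u,u'$ with orders in $\{j,j+1\}$. Then $G^*(u,u')\ge c\,9^{-j}j^{-4\ell}$.

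If $u\neq u'$, apply (12) with $R=X_uX_{u'}$ and $\lambda=16^{-j}$, and then lower all the fields to their true values. Since $1-f(y)\le1/(2y^2)$, we obtain for large $j$

$$G_L(u,u')\ge f\big(16^jG^*(u,u')\big)\ge1-2^{-j}. \tag{27}$$

The losses in (27) are summable in $j$, which is what produces long-ranged order.

Fix a large integer $j_0$ and a site $x$, and put $j_1=\lfloor L/2\ell\rfloor$. For $j_0\le j\le j_1$, let $x_j$ be the closest ancestor of $x$, possibly $x$ itself, with $L-|x_j|\ge2\ell j$. Put $x_{j_1+1}=0$. Then $d(x_j,x_{j+1})\le2\ell$ and $d(x,x_{j_0})\le2\ell j_0$.

With probability at least $1-C/j_0$, the following three properties hold:

- For each $j_0\le j\le j_1$, both $x_j$ and the center have an anchor of order $j$.
- For each such $j$, $U_e\ge j^{-2}$ on $[x_j,x_{j+1}]$.
- $U_e\ge j_0^{-2}$ on $[x,x_{j_0}]$.

We then multiply (27) along the anchors of $x_{j_0},\dots,x_{j_1}$, followed by the anchors of the center of orders $j_1,\dots,j_0$. The product is at least $\prod_{j\ge j_0}(1-2^{-j})^3\ge1/2$.

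The first and last anchors have correlations with $x$ and with $0$ that are bounded below in terms of $j_0$ only. If $j_1<j_0$, the bound (10) suffices by itself. We have thus proved that for every $\varepsilon>0$ there is $c>0$ such that

$$\mathbb P\big(G_L(0,x)<c\big)\le\varepsilon\qquad\text{for all }L\text{ and all }x\in\mathcal T_L . \tag{28}$$

By the Markov inequality, $N_{SG}\ge c^2N/2$ with probability at least $1-2\varepsilon$.

With the last generation pinned, $\langle X_0\rangle$ is at least $G_L(0,x)$ for any leaf $x$, and it decreases to $m^+$. Hence (28) also gives $m^+>0$ almost surely.

### E. Renormalized transverse field

Add the sites $w$ of the last generation one at a time, by lowering $h_w$ from $\infty$ to its true value. If $v$ is the parent of $w$, then (14) gives $m_w\ge f(J_wG_{L-1}(0,v)/h_w)$ during this process. Integrating (16) yields a lower bound on $\ln(1/\kappa)$, while iterating (15) yields an upper bound:

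$$\frac12\sum_{|w|=L}\ln\Big(1+\frac{J_w^2\,G_{L-1}(0,v)^2}{h_w^2}\Big)\le\ln\frac{h_0}{h_0^R}\le\frac12\sum_{w\ne0}\ln\Big(1+\frac{J_w^2}{h_w^2}\Big). \tag{29}$$

The variables $J_w,h_w$ of the last generation are independent of $G_{L-1}$. By (28) and the law of large numbers, both sides are of order $N$ with probability arbitrarily close to one.

## VI. PARAMAGNETIC PHASE AND CRITICAL POINT $\rho\le1/K$

### A. Location of the critical point

We show that

$$\frac{(K-1)^{K-1}}{K^K}\le\Phi(J_c)<\frac1K . \tag{30}$$

**Lower bound.** Suppose that $\Phi(J)\le(K-1)^{K-1}/K^K$, and let $s$ be the minimizer in (4). By (15), the moments $y_n=\mathbb E\,\kappa_v^{-s}$ of subtrees with $n$ levels satisfy

$$y_0=1,\qquad y_{n+1}\le1+\Phi\,y_n^K .$$

By induction, $y_n\le K/(K-1)$ for all $n$. Thus $\ln(1/\kappa)$ is bounded in probability, and Section V E shows that $J\le J_c$.

**Upper bound.** Take $J=J_{RG}$ and pin the center. Keep only a ray $v_1,v_2,\dots$ and one extra child $v_k'$ of each $v_k$. Let $\mu_k$ be the magnetization of $v_k$ when this comb is stopped at step $k$, with $\mu_0=1$.

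Let $\vartheta(h)$ be the magnetization of $v_k$ in the two-spin system $\{v_k,v_k'\}$, with $v_{k-1}$ pinned and with $h_{v_k}$ replaced by $h\ge1$. Applying (17) at the field $h$, and then (12), gives

$$\mu_k\ge f\big(\mu_{k-1}\,h\,\vartheta(h)/h_{v_k}\big).$$

As $h\to\infty$, we have $\langle1-Z_{v_k}\rangle=O(h^{-2})$, so (13) gives

$$h\vartheta(h)=J_{v_k}+J_{v'_k}\langle X_{v_k'}\rangle+O(h^{-2}).$$

By (14), $\langle X_{v'_k}\rangle$ is at least of order $1/h$. Hence, almost surely,

$$\beta_k\equiv\min\Big(2,\ \sup_{h\ge1}\frac{h\vartheta(h)}{J_{v_k}}\Big)>1 .$$

With the i.i.d. variables $\xi_k=\beta_kJ_{v_k}/h_{v_k}$, we obtain the Kesten recursion

$$\mu_k^{-2}\le1+\xi_k^{-2}\mu_{k-1}^{-2}.$$

If $\xi_j\cdots\xi_n\ge1$ for all $j\le n$, then $\mu_n^{-2}\le n+1$. By cyclic permutation, this event has probability at least $\mathbb P(\xi_1\cdots\xi_n\ge1)/n$. Cramér's theorem and (23) then give

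$$\rho(J_{RG})\ge\min_{0\le s<1}\mathbb E\,\xi_1^s>\Phi(J_{RG})=1/K .$$

By (21), $J_c<J_{RG}$.

### B. Exponential decay below the critical point

Let $J_c/2\le J\le J_c$. The constants of this subsection are uniform in this interval. Let $m$ be the leaf magnetization whose mean is $a_n$. Differentiating the uniform law gives

$$J\,\partial_Ja_n=\sum_e\big(\mathbb E[m\,|\,J_e=J]-a_n\big),$$

where every term is nonnegative.

For each of the $n$ edges of the path to the leaf, put $\varphi(t)=\mathbb E[m\,|\,J_e=t]$. The replacement of Section III D produces a subtree of $T_{n+1}$, so $a_{n+1}\ge\frac34\varphi(\epsilon)$. Since $\varphi$ is nondecreasing with mean $a_n$,

$$\varphi(J)-a_n\ge\frac\epsilon J\big(\varphi(J)-\varphi(\epsilon)\big)\ge\frac\epsilon J\Big(a_n-\frac43a_{n+1}\Big).$$

The ratio $\tau_n=4a_{n+1}/(3a_n)$ is at least $a_1$. Hence

$$\frac1n\,\partial_J\ln a_n\ge c\max(0,1-\tau_n)\ge c'\ln(1/\tau_n).$$

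Average this inequality over $1\le n\le M$. Because $a_{M+1}\le K^{-M-1}$, the right side becomes at least $c'[\ln(3K/4)+M^{-1}\ln a_1]$, and $3K/4>1$. Integrating from $J$ to $J_c$ and letting $M\to\infty$, we obtain

$$K\rho(J)\le e^{-c(J_c-J)} . \tag{31}$$

By monotonicity, this extends to all $J<J_c$ with a smaller constant $c=c(K)$. Together with (22), it gives

$$\mathbb E\,N_{SG}\le\mathbb E\sum_vG_L(0,v)\le\frac{C(K)}{J_c-J}. \tag{32}$$

### C. Finiteness of the ordered cluster, including at the critical point

From now on $J\le J_c$. Let $G_\infty=\lim_LG_L$. For a longitudinal field $B$ acting on the site $w$ only, define the frozen moment

$$q_w=\lim_{B\downarrow0}\lim_{L\to\infty}\langle X_w\rangle_B .$$

All these limits are monotone, and the law of $q_w$ does not depend on $w$. We first show that $q_0=0$ almost surely, by adapting the argument of [14].

Put the field $B$ on two sites $w,w'$ at distance $d$, and let $\Delta$ denote the resulting change of expectation values. For an edge $e$, the integral $\int_0^J\Delta(X_e)\,dJ_e$ is the difference of two energy shifts caused by the field, each lying in $[0,2B]$. Hence $\mathbb E\,\Delta(X_e)\le2B/J$.

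If $U_e\ge\zeta$ along $[w,w']$, iterating (8) gives

$$\Delta(X_wX_{w'})\le f(J\zeta/2)^{-d}\sum_{e\in[w,w']}\Delta(X_e).$$

Therefore, uniformly in $L$,

$$\mathbb E\,\Delta(X_wX_{w'})\le d\zeta+f(J\zeta/2)^{-d}\,\frac{2Bd}{J}.$$

Let $L\to\infty$, then $B\to0$, then $\zeta\to0$. The Griffiths and Harris inequalities give

$$\mathbb E\,G_\infty(w,w')\ge\mathbb E\,q_wq_{w'}\ge(\mathbb E\,q_0)^2 .$$

By (22) the left side vanishes as $d\to\infty$, so $q_0=0$ almost surely.

Suppose now that $k$ sites $v_i$ satisfy $G_L(0,v_i)\ge\delta$. Put $S=k^{-1}\sum_iX_{v_i}$ and $\phi=(1+S)\Omega$. The spin-flip symmetry gives

$$1\le\|\phi\|^2\le2,\qquad\langle\phi|X_0|\phi\rangle\ge2\delta,\qquad\langle\phi|\mathcal H|\phi\rangle=\tfrac12\langle[S,[H,S]]\rangle\le\frac2k .$$

With $\phi$ as a trial state, a field $B$ on the center lowers the energy by at least $B\delta-2/k$. By concavity of the energy, $\langle X_0\rangle_B\ge\delta-2/(kB)$.

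Infinitely many sites with $G_\infty(0,v)>\delta$ would thus force $q_0\ge\delta$. Hence

$$n_\delta\equiv\#\{v:\ G_\infty(0,v)>\delta\}<\infty\quad\text{almost surely, for every }\delta>0 . \tag{33}$$

Finally, $N_{SG}\le n_\delta+\delta\sum_vG_L(0,v)$, and the last sum has mean at most $1+2L$ by (22). Since $\delta$ is arbitrary,

$$N_{SG}/\ln N\to0\quad\text{in probability}. \tag{34}$$

### D. Renormalized couplings and pinned boundary

The total renormalized coupling is

$$W_L=\sum_{|w|=L+1}J^R_w=\sum_{|v|=L}B_v\,m_v ,$$

where $B_v$ is the sum of the couplings from $v$ to its children. Since $a_L\le K^{-L}$, its mean is bounded.

We now show that $\liminf_LW_L=0$ almost surely. Put

$$Y_L=\sum_{|v|=L}m_v\ln(e/m_v).$$

Averaging (14) over the field of a child, with $\int_0^1f(x/h)\,dh=x\,{\rm arcsinh}(1/x)$, gives $\mathbb E\,Y_L\le CK^{L+1}a_{L+1}\le C$. By Fatou's lemma, almost surely there is an integer $M$ such that $Y_L\le M$ infinitely often.

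Suppose that $Y_L\le M$. The sites with $m_v<\delta$ contribute at most $KJM/\ln(e/\delta)$ to $W_L$. There are at most $M/\delta$ other sites. Conditionally on the disorder in $\mathcal T_L$, all their outgoing couplings are smaller than $\delta$ with a probability that is bounded below independently of $L$. In that case they contribute at most $KM\delta$. The conditional Borel–Cantelli lemma, applied for a sequence $\delta\to0$, gives $\liminf_LW_L=0$.

Next, put a field $B$ on the center and fields $tB_v$ on generation $L$. The value $t=1$ corresponds to pinning generation $L+1$. Let $\mathcal M(B,t)=\sum_{|v|=L}B_v\langle X_v\rangle$. Computing the mixed difference of the energy in two ways, and using the GHS inequality, gives

$$\int_0^B\!dB'\,\big[\langle X_0\rangle_{B',1}-\langle X_0\rangle_{B',0}\big]=\int_0^1\!dt\,\big[\mathcal M(B,t)-\mathcal M(0,t)\big]\le\mathcal M(B,0)\le W_L .$$

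Hence $m^+\le\langle X_0\rangle_{B,0}+W_L/B$. Let $L\to\infty$ along a sequence where $W_L\to0$, and then let $B\to0$. We obtain

$$m^+\le q_0=0\quad\text{almost surely}. \tag{35}$$

### E. Renormalized transverse field

To use (18), we need to bound $m_v$ at a site $v$ of generation $n\ge1$ that has no missing child. By monotonicity we may take $L$ large.

Consider the $K^r$ edges that end at distance $r$ below $v$. For one such edge $e$, the replacement of Section III D creates a site $z$ of generation $n+r$ that has a missing child. In the modified tree, (10) and the Harris inequality give $\mathbb E\langle X_z\rangle\ge c^r\,\mathbb E\langle X_v\rangle$. By (23), it follows that

$$\mathbb E[m_v\,|\,J_e=\epsilon]\le\tfrac43\,c^{-r}\rho^{\,n}.$$

We distinguish whether or not one of these edges has a coupling below $\epsilon$:

$$\mathbb E\,m_v\le(1-\epsilon/J)^{K^r}+\tfrac43(K/c)^r\rho^{\,n}.$$

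Choosing $K^r$ of the order of a large multiple of $n$ gives $\mathbb E\,m_v\le Cn^C\rho^{\,n}$.

Pinning all the neighbors of $v$ shows that $m_v\le f\big((K+1)J/h_v\big)$. Since $-\ln(1-m)\le m\,[1-\ln(1-m)]$, this implies

$$-\ln(1-m_v)\le m_v\,\big[C+2\ln(1/h_v)\big].$$

We split the average according to whether $h_v\ge\rho^{\,n}$, and obtain $\mathbb E[-\ln(1-m_v)]\le Cn^C\rho^{\,n}$. Then (18) gives

$$\mathbb E\ln\frac{h_0}{h_0^R}\le C\sum_{n=1}^Ln^C(K\rho)^n . \tag{36}$$

By (31), this is bounded for $J<J_c$. At $J_c$ it grows at most as a power of $L$.

## VII. PHYSICAL MEANING OF THE RESULTS

### A. The two phases and the critical point

Equations (22) and (28)–(36) prove the following statement.

**Theorem.** *For every $K\ge2$, the ground state of the model (1) has a critical coupling $0<J_c<J_{RG}$, satisfying (30), with the following properties.*

**(a) Paramagnetic phase $J<J_c$.** *The correlations satisfy*

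$$\mathbb E\,G_L(u,v)\le\big(K^{-1}e^{-c(J_c-J)}\big)^{d(u,v)},\qquad \mathbb E\,N_{SG}\le\frac{C}{J_c-J},$$

*where $c$ and $C$ depend only on $K$. The average of $\ln(h_0/h_0^R)$ is bounded in $L$, and $m^+=0$ almost surely.*

**(b) Critical point $J=J_c$.** *One has $\mathbb E\,G_L(u,v)\le K^{-d(u,v)}$ and $m^+=0$ almost surely. For every $\delta>0$, almost surely only finitely many spins have a correlation with the center larger than $\delta$. Moreover $N_{SG}=o(\ln N)$ in probability, and $\mathbb E\ln(h_0/h_0^R)\le C(\ln N)^C$.*

**(c) Extensively ordered phase $J>J_c$.** *One has $m^+>0$ almost surely. For every $\varepsilon>0$ there is $c>0$ such that, for all large $L$, with probability at least $1-\varepsilon$,*

$$cN\le N_{SG}\le N,\qquad cN\le\ln\frac{h_0}{h_0^R}\le\frac Nc .$$

### B. Comparison with the approximate descriptions

The whole window (5), together with the point $J_{RG}$ itself, lies inside phase (c). Neither measure of the cluster size grows as $N^\theta$ with $0<\theta<1$, at any coupling. The decay rate $\rho$ of the averaged magnetization is either at most $1/K$ or equal to $1$.

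The origin of the discrepancy can be read from Section V. In [7], the transverse fields of the sites other than the center are never renormalized, so each branch must order as an isolated chain. In the exact ground state, a supercritical set of resonant branches provides very slow spins below every deep site, and these lock all the other branches together. Of the two scenarios proposed in [6], the one with an extensive cluster at the transition is realized for the box distributions.

The free and pinned boundaries give the same critical point, in contrast with the numerical results for the clean tree [9]. Our proof uses the estimate $\mathbb P(h_v\le x)\propto x$, which has no analogue in the clean model.

## VIII. CONCLUSION

We have determined the phase structure of the exact ground state of the random quantum Ising model on the Cayley tree. There is a single transition. The magnetization vanishes at the critical point, where the ordered cluster is still finite in the sense of (33), and the order is extensive immediately above it.

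Several questions are not settled here. The value of $J_c$ is characterized by (20) and (21) and bounded by (30), but it is not computed. We have only upper bounds on the critical singularities, and we have not proved that $\rho(J_c)=1/K$ or that the sum (2) stays bounded at $J_c$. Finally, the proofs rely on the positivity of the ground state. They do not address the middle of the spectrum, where the existence of Many-Body-Localized phases on trees remains open. They do show that a phase diagram common to all eigenstates, as proposed in [7], cannot contain a sub-extensive phase.
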